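\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{Isometric Lagrangian immersions of smooth surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every $C^\infty$ Riemannian surface is locally isometric to a Lagrangian
surface in $\C^2$. More generally, every metric $dt^2+G^2ds^2$ with $G=1$
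outside a compact set is induced by a Lagrangian immersion of the whole
plane, with no restriction on the sign or size of its curvature. We also
construct weakly complete Lagrangian surfaces of constant curvature $-1$,
which have no counterpart in $\R^3$.
\end{abstract}
\maketitle

\section*{Introduction}
An immersion $f\colon M^2\to\C^2$ is called \emph{Lagrangian} if
multiplication by $i$ maps its tangent planes to its normal planes. To
realize a given metric by such an immersion, one must solve four equations
for four unknown functions. The problem is thus determined, like the
classical problem of realizing a metric in $\R^3$.

Both problems are locally solvable for real analytic metrics. In $\R^3$ this
is the theorem of Janet and Cartan. The Lagrangian case is due to Moore and
Morvan \cite{MM}, who used the Cartan--K\"ahler theorem, and who also showed
that the analogous statement fails for $3$-manifolds. For $C^\infty$ metrics,
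the known existence theorems in $\R^3$ restrict the way in which the Gaussian
curvature $K$ vanishes (see \cite{HH}), and a recent preprint \cite{O} gives
a smooth metric with no smooth local realization in $\R^3$. One may therefore
ask whether analyticity is essential in the Lagrangian problem as well. As
far as we know, this question has not been answered before.

We show that it is not essential, and that the solutions can be taken global:
{\it if $G$ is a positive $C^\infty$ function on $\R^2$ which equals $1$
outside a compact set, then the complete metric $dt^2+G^2ds^2$ is induced by
a $C^\infty$ Lagrangian immersion of $\R^2$ into $\C^2$}
(Theorem~\ref{thm:global}). Consequently every smooth metric is realized
locally, and so is every bounded domain of a complete simply connected
surface without conjugate points (Corollary~\ref{cor:local}). The proof
adapts the small parameter method by which Poznyak \cite{P} immersed
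negatively curved domains in $\R^3$. There, hyperbolicity requires $K<0$.
Here the cubic form has one more component $a$, which we are free to make
large, and the condition becomes $4K<a^2$.

In particular, every bounded part of the hyperbolic plane $H^2$ has an
isometric Lagrangian immersion. Brander \cite{B} asked whether all of $H^n$
has one into $\C^n$, this being one of the two natural extensions of
Hilbert's theorem. Holmgren's proof \cite{Ho} of Hilbert's theorem shows more
than non-existence of complete surfaces. It excludes every immersed surface
with $K=-1$ in $\R^3$ that is \emph{weakly complete}, meaning that the sum of
its first and third fundamental forms is complete (the term is from
\cite{KRSUY}). We show that this stronger statement fails in the Lagrangian
setting: {\it there are weakly complete Lagrangian immersions of constant
curvature $-1$ in $\C^2$} (Theorem~\ref{thm:weak}). These surfaces are not
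complete, and we do not settle Brander's question. The examples show that
Holmgren's approach cannot settle it either.

Section~\ref{sec:structure} contains the structure equations. In
Section~\ref{sec:strip} we solve them on a strip containing the support of
the curvature, and in Section~\ref{sec:global} we extend the solution to the
plane. Section~\ref{sec:constant} treats constant curvature.

\section{The structure equations}\label{sec:structure}
All objects are of class $C^\infty$. Let $\theta=(\theta^1,\theta^2)^T$ be an
$\R^2$-valued $1$-form on a surface $M$. Let
\[
 \Omega=\begin{pmatrix}0&-\omega\\ \omega&0\end{pmatrix},\qquad
 B=\begin{pmatrix}B_{11}&B_{12}\\ B_{12}&B_{22}\end{pmatrix}
\]
be matrices of real $1$-forms. We consider the equations
\begin{gather}
 d\theta+\Omega\wedge\theta=0,\label{eq:torsion}\\
 B\wedge\theta=0,\qquad d\Omega=B\wedge B,\label{eq:gauss}\\
 dB+\Omega\wedge B+B\wedge\Omega=0.\label{eq:codazzi}
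\end{gather}
In components, the Codazzi equation \eqref{eq:codazzi} reads
\begin{equation}\label{eq:codazzi2}
 dB_{11}=2\omega\wedge B_{12}=-dB_{22},\qquad
 dB_{12}=\omega\wedge(B_{22}-B_{11}).
\end{equation}
If $\theta$ is an orthonormal coframe, then \eqref{eq:torsion} says that
$\Omega$ is the Levi-Civita connection, and $d\Omega=K\theta\wedge\theta^T$.
We recall the Lagrangian form of the fundamental theorem of surfaces.

\begin{lemma}\label{lem:bonnet}
If $M$ is simply connected and \eqref{eq:torsion}--\eqref{eq:codazzi} hold,
then there are maps $U\colon M\to \mathrm{U}(2)$ and $f\colon M\to\C^2$ with
\[
 U^{-1}dU=\Omega+iB,\qquad df=U\theta .
\]
The map $f$ induces $(\theta^1)^2+(\theta^2)^2$, and it is a Lagrangian
immersion wherever $\theta^1\wedge\theta^2\neq0$. Every Lagrangian immersion
of $M$ arises in this way.
\end{lemma}
\begin{proof}
The second equation of \eqref{eq:gauss} and \eqref{eq:codazzi} are the real
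and imaginary parts of the Maurer--Cartan equation for $\Omega+iB$. The
remaining two equations say that $U\theta$ is closed. Conversely, the image
of an orthonormal frame under a Lagrangian immersion is a unitary basis $U$
of $\C^2$.
\end{proof}

\begin{definition}
The \emph{third fundamental form} of $f$ is $|B|^2=\sum_{i,j}(B_{ij})^2$. We
call $f$ \emph{weakly complete} if $|\theta|^2+|B|^2$ is a complete metric.
\end{definition}

For the metric $dt^2+G^2ds^2$ we take
\[
 \theta^1=dt,\qquad\theta^2=G\,ds,\qquad\omega=G_t\,ds,\qquad K=-G_{tt}/G.
\]
The equation $B\wedge\theta=0$ means that $B$ comes from a symmetric cubic
form:
\[
 B_{11}=a\theta^1+b\theta^2,\qquad
 B_{12}=b\theta^1+c\theta^2,\qquad
 B_{22}=c\theta^1+k\theta^2 .
\]
The Gauss and Codazzi equations then become
\begin{gather}
 ac+bk-b^2-c^2=K,\label{eq:G}\\
 a_s=Gb_t+3G_tb,\qquad
 Gc_t-b_s=G_t(a-2c),\qquad
 (Gk)_t-c_s=2G_tb.\label{eq:C}
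\end{gather}

\begin{example}[Products of circles]\label{ex:torus}
When $G=1$, the constants $(a,b,c,k)=(\alpha,0,0,1/\eps)$ form a solution. It
covers the product of two circles of radii $1/\alpha$ and $\eps$. The
immersions constructed below agree with it on a half-plane.
\end{example}

\section{The solution on a strip}\label{sec:strip}
In this section and the next, $G>0$ equals $1$ outside a compact set. We put
\[
 \tau=t+s,\qquad \sigma=s .
\]
After a translation, the support of $G-1$ lies in $\{0<\tau<T-1\}$ for some
$T$. We fix $\alpha>0$ with $\alpha^2>4\max K$. All constants below may
depend on $G$, $T$ and $\alpha$, but not on the small parameter $\eps$.

We look for a solution with
\[
 k=\frac1{\eps m},\qquad b=\eps h,\qquad m>0.
\]
Put $Q=K+c^2-ac$. Then \eqref{eq:G} becomes $h=m(Q+\eps^2h^2)$, which is
solved by
\begin{equation}\label{eq:h}
 h=h(a,c,m,K,\eps)=\frac{2mQ}{1+\sqrt{1-4\eps^2m^2Q}} .
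\end{equation}
Equations \eqref{eq:C} turn into
\begin{equation}\label{eq:eps}
\begin{aligned}
 a_s-\eps G\,\partial_th&=3\eps G_th,\\
 Gc_t-\eps\,\partial_sh&=G_t(a-2c),\\
 Gm_t+\eps m^2c_s&=G_tm-2\eps^2m^2G_th,
\end{aligned}
\end{equation}
where $\partial_th$ and $\partial_sh$ are total derivatives. This system is
meaningful also for $\eps=0$, where it has the solution
\begin{equation}\label{eq:u0}
 u_0=(a,c,m)=\Bigl(\alpha,\ \frac{\alpha}{2}\bigl(1-G^{-2}\bigr),\ G\Bigr).
\end{equation}
Outside the support of $G-1$ we have $u_0=(\alpha,0,1)$. This is the solution
of Example~\ref{ex:torus}, and it solves \eqref{eq:eps} there for every
$\eps$.

For $u=(a,c,m)^T$, the system has the form $Pu_t+Ru_s=F$, with
\[
 P=G\begin{pmatrix}-\eps h_a&-\eps h_c&-\eps h_m\\0&1&0\\0&0&1\end{pmatrix},
 \qquad
 R=\begin{pmatrix}1&0&0\\-\eps h_a&-\eps h_c&-\eps h_m\\0&\eps m^2&0\end{pmatrix}.
\]
Here $F$ contains no derivatives of $u$, and it vanishes outside the support
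of $G-1$. Since $\partial_t=\partial_\tau$ and
$\partial_s=\partial_\tau+\partial_\sigma$, the difference $w=u-u_0$ satisfies
\begin{equation}\label{eq:w}
 w_\tau+Aw_\sigma=H,\qquad A=(P+R)^{-1}R .
\end{equation}
The coefficients $A$ and $H$ are smooth in $(\tau,\sigma,w,\eps)$ for small
$|w|$ and $|\eps|$. The function $H$ vanishes when $w=0$ and $\eps=0$, and it
vanishes identically outside the support of $G-1$.

Two of the three characteristic speeds coincide at $\eps=0$. The next lemma
shows that no uniformity is lost because of this.

\begin{lemma}[A symmetrizer up to $\eps=0$]\label{lem:sym}
There are $\delta>0$ and a positive definite symmetric matrix
$S(\tau,\sigma,w,\eps)$, smooth for $|w|,|\eps|\le\delta$, such that $SA$ is
symmetric. Outside the support of $G-1$, it is independent of
$(\tau,\sigma)$.
\end{lemma}
\begin{proof}
Write $A=A_0+\eps A_1+O(\eps^2)$. We have $A_0=\diag(1,0,0)$ and
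$P+R=\diag(1,G,G)+O(\eps)$, and the last two columns of $R$ are $O(\eps)$. By
\eqref{eq:h}, $h=mQ$ at $\eps=0$. Hence the lower right $2\times2$ block of
$A_1$ is
\[
 N_0=\frac1G\begin{pmatrix}-m(2c-a)&-Q\\ m^2&0\end{pmatrix},
\]
and its discriminant is
\begin{equation}\label{eq:disc}
 (\operatorname{tr}N_0)^2-4\det N_0=\frac{m^2}{G^2}\,(a^2-4K).
\end{equation}
By the choice of $\alpha$, this is bounded below by a positive constant when
$|w|$ is small.

Let $\Pi$ be the spectral projection of $A$ for its simple eigenvalue near
$1$. It is smooth, and equals $A_0$ at $\eps=0$. The matrix
\[
 L=\Pi A_0+(I-\Pi)(I-A_0)=I+\eps L_1+O(\eps^2)
\]
is invertible, and $L^{-1}AL$ is block diagonal. Its lower block vanishes at
$\eps=0$, so it equals $\eps N$ with $N$ smooth. The lower right block of
$[A_0,L_1]$ is zero, and therefore $N=N_0$ at $\eps=0$.

By \eqref{eq:disc}, $N$ has distinct real eigenvalues for small $|w|$ and
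$|\eps|$, so its two eigenprojections are smooth. Conjugating them by $L$ and
adjoining $\Pi$, we obtain smooth projections $\pi_1,\pi_2,\pi_3$ with
\[
 \textstyle\sum_j\pi_j=I,\qquad \pi_jA=\mu_j\pi_j,\qquad \mu_j\in\R .
\]
Then $S=\sum_j\pi_j^T\pi_j$ has the required properties.
\end{proof}

We use the standard existence theory for symmetrizable systems.

\begin{fact}[{\cite[Chapter 2]{Ma}, \cite[Chapter 16]{T}}]\label{fact:hyp}
Consider a system $w_\tau+Aw_\sigma=H$ with a smooth positive definite
symmetrizer, whose coefficients are smooth in $(\tau,\sigma,w)$ for $w$ in an
open ball about $0$. Suppose that, outside a compact set of
$(\tau,\sigma)$, the coefficients depend only on $w$ and $H=0$. Then the
Cauchy problem with $w|_{\tau=0}=0$ has a unique smooth solution for a short
time. Its support spreads at a speed bounded by the eigenvalues of $A$. The
solution continues smoothly as long as $w$ stays in a compact subset of the
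ball and $w_\sigma$ stays bounded.
\end{fact}

\begin{proposition}\label{prop:strip}
For all sufficiently small $\eps>0$, the system \eqref{eq:eps} has a smooth
solution $u=u_0+w$ on the half-plane $\{\tau\le T+1\}$. The support of $w$
lies in a compact set independent of $\eps$, and $|w|+|w_\sigma|\le C\eps$.
\end{proposition}
\begin{proof}
Solve \eqref{eq:w} with $w|_{\tau=0}=0$. Since $H=0$ near $\tau=0$, the
solution vanishes there, and we extend it by zero to $\tau<0$. Put
\[
 E(\tau)=\sum_{j=0}^2\int_{\R}
 \bigl\langle S\,\partial_\sigma^jw,\partial_\sigma^jw\bigr\rangle\,d\sigma .
\]
This is uniformly equivalent to $\|w\|_{H^2}^2$. Recall that
$H^2(\R)\subset C^1(\R)$, and fix $\delta'>0$ such that
$\|w\|_{H^2}\le\delta'$ implies $|w|\le\delta/2$.

Suppose $\|w\|_{H^2}\le\delta'$. Then $w_\sigma$ is bounded, and so is
$w_\tau$ by \eqref{eq:w}. Hence $\partial_\tau S$ and $\partial_\sigma(SA)$
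are bounded. Moreover
\[
 \|H\|_{H^2}\le C\bigl(\|w\|_{H^2}+\eps\bigr),\qquad
 \bigl\|[\partial_\sigma^j,A]w_\sigma\bigr\|_{L^2}\le C\|w\|_{H^2}
 \quad(j=1,2).
\]
Differentiate \eqref{eq:w} $j$ times, pair it with $S\partial_\sigma^jw$, and
integrate by parts using the symmetry of $SA$. This gives
$E'\le C(E+\eps^2)$, with $C$ independent of $\eps$ by Lemma~\ref{lem:sym}.

Gronwall's inequality now yields $\|w\|_{H^2}\le C'\eps$ for $\tau\le T+1$,
as long as $\|w\|_{H^2}\le\delta'$. If $C'\eps<\delta'$, the bound $\delta'$
is never reached, and Fact~\ref{fact:hyp} continues the solution up to $T+1$.
The eigenvalues of $A$ are bounded uniformly in $\eps$, which gives the
assertion on the support.
\end{proof}

\section{The global immersion}\label{sec:global}
It remains to continue the solution over the flat half-plane $\{\tau\ge T\}$.
For flat Lagrangian surfaces the equations become linear in principal
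coordinates (cf.\ \cite{CDVV,DT1}), and we use this form of them.

\begin{lemma}[Continuation over the flat part]\label{lem:flat}
Let $\eps>0$ be sufficiently small, and let $B$ be given by
Proposition~\ref{prop:strip}. Then \eqref{eq:gauss} and \eqref{eq:codazzi}
have a solution on the whole Euclidean plane $(\R^2,dt^2+ds^2)$ which
coincides with $B$ near the line $\ell=\{\tau=T\}$.
\end{lemma}
\begin{proof}
On the strip $|\tau-T|<1$ the metric is Euclidean, and
\[
 a=\alpha+O(\eps),\quad b=O(\eps^2),\quad c=O(\eps),\quad m=1+O(\eps).
\]
Since $B\wedge B=0$, the matrices $B(\partial_t)$ and $B(\partial_s)$
commute. The second has distinct eigenvalues. So both become diagonal when
the frame is rotated through the small angle $\varphi$ given by
\[
 \tan2\varphi=\frac{2c}{b-k}=-\frac{2\eps mc}{1-\eps mb}.
\]
By Proposition~\ref{prop:strip}, $\varphi$ and $\varphi_\sigma$ are
$O(\eps^2)$, and they vanish outside a fixed bounded set. In particular
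\begin{equation}\label{eq:tv}
 \int_\ell|d\varphi|=O(\eps^2).
\end{equation}

From now on $\theta$ and $B$ refer to the rotated frame, so that
$\omega=d\varphi$ and $B_{12}=0$. By \eqref{eq:gauss},
$B_{jj}=\kappa_j\theta^j$, where $\kappa_j$ is the value of the cubic form on
the $j$-th frame vector. Thus $\kappa_1=\alpha+O(\eps)$ and
$\eps\kappa_2=1+O(\eps)$. By \eqref{eq:codazzi2}, $B_{11}$ and $B_{22}$ are
closed. We may therefore write
\begin{equation}\label{eq:flatform}
 B=\diag(\alpha\,dX,\ \eps^{-1}dY),\qquad
 \theta^1=V_1\,dX,\qquad\theta^2=V_2\,dY,
\end{equation}
with $V_j=1+O(\eps)$. The differential of $(t,s)\mapsto(X,Y)$ is
$I+O(\eps)$, so this map is an embedding of the strip. It takes $\ell$ to an
entire graph $\gamma$ of slope $-1+O(\eps)$.

For forms as in \eqref{eq:flatform} with $\omega=d\varphi$, the equations
\eqref{eq:torsion}--\eqref{eq:codazzi} are equivalent to
\begin{gather}
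 d\varphi\wedge d(\alpha X-\eps^{-1}Y)=0,\label{eq:phi}\\
 \partial_YV_1=-\varphi_XV_2,\qquad \partial_XV_2=\varphi_YV_1.
 \label{eq:lin}
\end{gather}
The function $\alpha X-\eps^{-1}Y$ maps $\gamma$ diffeomorphically onto $\R$.
So $\varphi|_\gamma$ has a unique extension to the $XY$-plane satisfying
\eqref{eq:phi}. By \eqref{eq:tv}, this extension satisfies
\begin{equation}\label{eq:small}
 \int_{\R}|\varphi_X|\,dY=O(\eps^3),\qquad
 \int_{\R}|\varphi_Y|\,dX=O(\eps),
\end{equation}
uniformly on all vertical and horizontal lines, respectively.

The system \eqref{eq:lin} is linear, and $\gamma$ is transversal to its
characteristics. The given values on $\gamma$ therefore determine a unique
smooth solution on the whole plane. Integrate the first equation vertically
and the second horizontally, starting from $\gamma$, and take suprema over a
characteristic triangle. By \eqref{eq:small} we get $V_j=1+O(\eps)$,
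uniformly on the plane.

Let $\rho_\varphi$ be the rotation through $\varphi$. By \eqref{eq:lin}, the
$\R^2$-valued form $\rho_\varphi(V_1dX,V_2dY)^T$ is closed. Write it as $dZ$,
where $Z=(t,s)$ at one point of $\gamma$. Then $dZ=I+O(\eps)$ uniformly, so
$Z$ is a diffeomorphism of $\R^2$. Transported by $Z$, the forms
\eqref{eq:flatform} give a solution on the Euclidean plane.

By uniqueness, the new functions $\varphi,V_1,V_2$ agree with the old ones
near $\gamma$. There $Z$ is the inverse of $(t,s)\mapsto(X,Y)$, and hence the
two solutions agree near $\ell$.
\end{proof}

\begin{theorem}[Global realization]\label{thm:global}
Let $G$ be a positive $C^\infty$ function on $\R^2$ which equals $1$ outside
a compact set. Then there is a $C^\infty$ Lagrangian immersion
$f\colon\R^2\to\C^2$ whose induced metric is $dt^2+G^2ds^2$.
\end{theorem}
\begin{proof}
Fix a small $\eps>0$. Use the solution of Proposition~\ref{prop:strip} on
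$\{\tau\le T\}$, and that of Lemma~\ref{lem:flat} on $\{\tau\ge T\}$.
Together they form a smooth solution of
\eqref{eq:torsion}--\eqref{eq:codazzi} on $\R^2$, to which
Lemma~\ref{lem:bonnet} applies.
\end{proof}

\begin{corollary}\label{cor:local}
Let $M$ be a surface with a $C^\infty$ Riemannian metric.
\begin{enumerate}
\item Each point of $M$ has a neighborhood which admits a $C^\infty$
isometric Lagrangian embedding into $\C^2$.
\item If $M$ is complete, simply connected and without conjugate points, then
each bounded domain of $M$ admits a $C^\infty$ isometric Lagrangian immersion
into $\C^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that a compact set lies in a chart in which the metric is
$dt^2+G^2ds^2$. Replace $G$ by $\chi G+1-\chi$, where $\chi$ is a cut-off
function supported in the chart and equal to $1$ near the set. Then
Theorem~\ref{thm:global} immerses a neighborhood of the set.

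For (1), take geodesic parallel coordinates and shrink the neighborhood. For
(2), let the domain lie in a ball of radius $r$ about $p$, and choose $o$ at
distance $r+1$ from $p$. All geodesics of $M$ are minimizing, so the ray from
$o$ pointing away from $p$ misses the closed ball. Polar coordinates about
$o$ on the complement of this ray give the required chart.
\end{proof}

\section{Surfaces of constant curvature $-1$}\label{sec:constant}
For $K=-1$ the structure equations can be put in diagonal form. Descriptions
of this kind appear in \cite{DT2,B}; we derive the one that we need. We use
the intrinsic formulation of \cite[Section 6]{SUY}: one first constructs a
\emph{coherent tangent bundle}, that is, a plane bundle with a metric
connection and a form $\theta$ satisfying \eqref{eq:torsion}, and only
afterwards asks where $\theta$ is singular.

Let $\mathcal X=\R^3/\R(1,1,1)$. The coordinate vector fields of $\R^3$
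descend to vector fields on this plane with
$\partial_1+\partial_2+\partial_3=0$, and the forms $dx_i-dx_j$ descend as
well. For a unit vector function $v=(v_1,v_2,v_3)$ and functions
$\beta_{ij}=\beta_{ji}$ $(i\ne j)$ on $\mathcal X$, consider the system
\begin{equation}\label{eq:wave}
 \partial_jv_i=\beta_{ij}v_j,\qquad
 \partial_k\beta_{ij}=\beta_{ik}\beta_{kj}-v_iv_jv_k^2
 \qquad(i,j,k\text{ distinct}).
\end{equation}
It plays the role that the sine-Gordon equation plays in $\R^3$.

\begin{proposition}\label{prop:wave}
A solution of \eqref{eq:wave} on $\mathcal X$ with $v_1,v_2,v_3>0$ determines
a weakly complete Lagrangian immersion $f\colon\mathcal X\to\C^2$ with $K=-1$
and induced metric
\begin{equation}\label{eq:metric}
 \sum_{i<j}v_i^2v_j^2\,(dx_i-dx_j)^2 .
\end{equation}
Conversely, every weakly complete Lagrangian immersion of a simply connected
surface with $K=-1$ arises in this way.
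\end{proposition}
\begin{proof}
On the trivial bundle $\mathcal X\times\R^3$, define a metric connection
$D=d+\Gamma$ and an endomorphism-valued $1$-form
$\B=\diag(\lambda_1,\lambda_2,\lambda_3)$ by
\[
 \Gamma_{ij}=\beta_{ij}(dx_i-dx_j),\qquad
 \lambda_i=\sum_jv_j^2(dx_i-dx_j).
\]
The first equation of \eqref{eq:wave} says that $Dv=0$. It also shows that
$\partial_j(v_i^2)$ is symmetric in $i$ and $j$, so $d\lambda_i=0$. Since
$\lambda_i-\lambda_j=dx_i-dx_j$, we have
$\Gamma_{ij}\wedge(\lambda_i-\lambda_j)=0$. Therefore
\begin{equation}\label{eq:inv}
 Dv=0,\qquad D\B=0,\qquad \B\wedge\B=0,\qquad\langle\B v,v\rangle=0,
\end{equation}
where $D\B$ is the exterior covariant derivative.

Put $\theta=\B v$, with components $v_i\lambda_i$. For distinct $i,j,k$ one
computes
\[
 (d\Gamma+\Gamma\wedge\Gamma)_{ij}(\partial_k,\partial_i)
 =\partial_k\beta_{ij}-\beta_{ik}\beta_{kj},\qquad
 (\lambda_i\wedge\lambda_j)(\partial_k,\partial_i)=v_k^2 .
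\]
So the second equation of \eqref{eq:wave} says that the curvature of $D$ is
$-\theta\wedge\theta^T$.

Now take an orthonormal frame of the plane bundle $v^\perp$, and complete it
by $v$. In this frame the connection form is $\diag(\Omega,0)$, and
\begin{equation}\label{eq:block}
 \B=\begin{pmatrix}B&\theta\\ \theta^T&0\end{pmatrix}.
\end{equation}
The equation $D\B=0$ gives \eqref{eq:torsion} and \eqref{eq:codazzi}. The
equation $\B\wedge\B=0$ gives $B\wedge\theta=0$ and
$B\wedge B=-\theta\wedge\theta^T=d\Omega$. Hence Lemma~\ref{lem:bonnet}
yields a map $f$. Its induced metric $\sum v_i^2\lambda_i^2$ equals
\eqref{eq:metric} and is positive definite, and $K=-1$. Finally,
$2|\theta|^2+|B|^2=\sum\lambda_i^2$, and
\begin{equation}\label{eq:equiv}
 \frac13\sum_{i<j}(dx_i-dx_j)^2\le\sum_i\lambda_i^2
 \le3\sum_{i<j}(dx_i-dx_j)^2 .
\end{equation}
Thus $f$ is weakly complete.

Conversely, given an immersion of $M$ with $K=-1$, define $\B$ on
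$TM\oplus\R$ by \eqref{eq:block}, and put $v=(0,1)$. Then \eqref{eq:inv}
holds. At each point the values of $\B$ are commuting symmetric
endomorphisms, and $v$ together with its images spans the fibre. Their joint
eigenspaces are therefore lines, none of which is orthogonal to $v$.

As $M$ is simply connected, there is a global orthonormal eigenframe in which
all $v_i>0$. Write $\B=\diag(\lambda_i)$ in this frame. By \eqref{eq:inv},
\[
 d\lambda_i=0,\qquad \Gamma_{ij}\wedge(\lambda_i-\lambda_j)=0,\qquad
 \lambda_i=\sum_jv_j^2(\lambda_i-\lambda_j).
\]
Since $\theta$ is injective, the closed forms $\lambda_i-\lambda_j$ integrate
to a local diffeomorphism $M\to\mathcal X$. By \eqref{eq:equiv} and weak
completeness, the pull-back of the flat metric is complete, so this map is a
diffeomorphism. The computations above now give \eqref{eq:wave}.
\end{proof}

\begin{theorem}[Failure of Holmgren's theorem]\label{thm:weak}
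The system \eqref{eq:wave} has smooth solutions on the whole plane with
$v_1,v_2,v_3>0$. Consequently there are weakly complete Lagrangian immersions
$\R^2\to\C^2$ of constant curvature $-1$. They can be chosen with bounded
image and finite area.
\end{theorem}
\begin{proof}
Use the coordinates $\xi=x_1-x_3$ and $\eta=x_2-x_3$, so that
$\partial_1=\partial_\xi$, $\partial_2=\partial_\eta$ and
$\partial_3=-\partial_\xi-\partial_\eta$. Put
\[
 p=\beta_{13},\qquad q=\beta_{23},\qquad r=\beta_{12},\qquad
 z=v_3=\sqrt{1-v_1^2-v_2^2}.
\]
The weight $\phi(x)=(1+x^2)^{-1}$ satisfies $|\phi'|\le\phi$,
$|\phi^{(j)}|\le C_j\phi$, and
\begin{equation}\label{eq:weight}
 \phi*\phi\le2\pi\phi,\qquad \phi(x)\phi(y)\le2\phi(x\pm y).
\end{equation}
For small $\eps>0$, consider the following integral equations for
$u=(v_1,v_2,p,q,r)$:
\begin{equation}\label{eq:int}
\begin{aligned}
 v_1&=\eps\phi(\xi)+\int_0^\eta (rv_2)(\xi,y)\,dy,\\
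 v_2&=\eps\phi(\eta)+\int_0^\xi (rv_1)(y,\eta)\,dy,\\
 p&=-\frac{\eps\phi'(\xi)+(rv_2)(\xi,0)}{z(\xi,0)}
     +\int_0^\eta(rq-v_1v_2^2z)(\xi,y)\,dy,\\
 q&=-\frac{\eps\phi'(\eta)+(rv_1)(0,\eta)}{z(0,\eta)}
     +\int_0^\xi(rp-v_2v_1^2z)(y,\eta)\,dy,\\
 r&=\int_0^{(\xi+\eta)/2}(v_1v_2z^2-pq)(\xi-y,\eta-y)\,dy .
\end{aligned}
\end{equation}

\emph{Existence and positivity.}
Consider the Banach space of continuous $u$ with finite norm
\[
 \|u\|=\sup\max\left\{\frac{|v_1|}{\phi(\xi)},\frac{|p|}{\phi(\xi)},
 \frac{|v_2|}{\phi(\eta)},\frac{|q|}{\phi(\eta)},
 \frac{|r|}{\phi(\xi-\eta)}\right\}.
\]
Denote the right-hand side of \eqref{eq:int} by $\Phi(u)$. Then
$\|\Phi(0)\|\le\eps$, and each term of $\Phi(u)-\Phi(0)$ is at least
quadratic in $u$. By \eqref{eq:weight}, each term has the correct weight. For
example,
\[
 \int_{\R}|rv_2|(\xi,y)\,dy\le2\pi\|u\|^2\phi(\xi),\qquad
 \int_{\R}|pq|(\xi-y,\eta-y)\,dy\le2\pi\|u\|^2\phi(\xi-\eta).
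\]
On the ball $\|u\|\le2\eps$, the map $\Phi$ therefore has Lipschitz constant
at most $C_0\eps$, for an absolute constant $C_0$. For small $\eps$ it is a
contraction of this ball into itself. The fixed point satisfies
\[
 |v_1-\eps\phi(\xi)|\le8\pi\eps^2\phi(\xi),\qquad
 |v_2-\eps\phi(\eta)|\le8\pi\eps^2\phi(\eta).
\]
Thus $v_1$, $v_2$ and $z$ are positive when $\eps$ is small.

\emph{Smoothness.}
Let $[u]_j$ be the largest of the norms of the partial derivatives of $u$ of
order $j$. Differentiate \eqref{eq:int} $j$ times. The terms containing a
derivative of order $j$ are those in which all derivatives fall on a single
unknown, and they are estimated exactly as in the Lipschitz bound. All other
terms, including those from the limits of integration, contain only
derivatives of lower order. They have the correct weights by
\eqref{eq:weight}. Hence
\[
 [\Phi(u)]_j\le C_0\eps\,[u]_j+c_j ,
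\]
where $c_j$ depends only on $j$ and on bounds for $[u]_0,\dots,[u]_{j-1}$.
By induction on $j$, the iterates $\Phi^n(0)$ are bounded in every seminorm
$[\,\cdot\,]_j$. Their limit is therefore smooth.

\emph{The equations.}
Differentiating \eqref{eq:int} gives the three equations for the $\beta_{ij}$
in \eqref{eq:wave}, together with $\partial_\eta v_1=rv_2$ and
$\partial_\xi v_2=rv_1$. Put
\[
 E_1=\partial_\xi v_1+rv_2+pz,\qquad E_2=\partial_\eta v_2+rv_1+qz .
\]
By \eqref{eq:int}, $E_1=0$ on $\eta=0$ and $E_2=0$ on $\xi=0$.
Differentiating $z^2=1-v_1^2-v_2^2$ gives
\begin{equation}\label{eq:z}
 z_\xi-pv_1=-v_1E_1/z,\qquad z_\eta-qv_2=-v_2E_2/z .
\end{equation}
Using $r_\xi+r_\eta=v_1v_2z^2-pq$ and $p_\eta=rq-v_1v_2^2z$, we find
\begin{align*}
 \partial_\eta E_1
 &=(r_\xi+r_\eta)v_2+r^2v_1+r\,\partial_\eta v_2+p_\eta z+pz_\eta\\
 &=rE_2+p(z_\eta-qv_2)=\Bigl(r-\frac{pv_2}{z}\Bigr)E_2 .
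\end{align*}
In the same way, $\partial_\xi E_2=(r-qv_1/z)E_1$. This is a linear
homogeneous Goursat problem with zero data, so $E_1=E_2=0$. These two
identities are equivalent to $\partial_3v_1=pz$ and $\partial_3v_2=qz$, and
\eqref{eq:z} gives the remaining two equations of \eqref{eq:wave}.

Proposition~\ref{prop:wave} now provides the immersion $f$. By
\eqref{eq:metric},
\[
 |f_\xi|\le v_1\le2\eps\phi(\xi),\qquad |f_\eta|\le v_2\le2\eps\phi(\eta).
\]
Since $\phi$ is integrable, the image is bounded and the area is finite.
\end{proof}

\begin{remark}[The complete hyperbolic plane]
By Proposition~\ref{prop:wave}, $H^2$ has an isometric Lagrangian immersion
into $\C^2$ if and only if \eqref{eq:wave} has a positive entire solution for
which the metric \eqref{eq:metric} is complete. We do not know whether such a
solution exists. Corollary~\ref{cor:local} shows that no obstruction can be
found on a bounded part of $H^2$. Theorem~\ref{thm:weak} shows that none
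follows from positivity on the whole coordinate plane alone. In $\R^3$, that
positivity is already impossible.
\end{remark}

\begin{thebibliography}{KRSUY}
\bibitem[B]{B} D. Brander, \emph{Results related to generalizations of
Hilbert's non-immersibility theorem for the hyperbolic plane}, Electron. Res.
Announc. Math. Sci. \textbf{15} (2008), 8--16.

\bibitem[CDVV]{CDVV} B.-Y. Chen, F. Dillen, L. Verstraelen and L. Vrancken,
\emph{Lagrangian isometric immersions of a real-space-form $M^n(c)$ into a
complex-space-form $\widetilde M^n(4c)$}, Math. Proc. Cambridge Philos. Soc.
\textbf{124} (1998), 107--125.

\bibitem[DT1]{DT1} M. Dajczer and R. Tojeiro, \emph{The Ribaucour
transformation for flat Lagrangian submanifolds}, J. Geom. Anal. \textbf{10}
(2000), 269--280.

\bibitem[DT2]{DT2} M. Dajczer and R. Tojeiro, \emph{Lagrangian submanifolds
of constant sectional curvature and their Ribaucour transformation}, Bull.
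Belg. Math. Soc. Simon Stevin \textbf{8} (2001), 29--46.

\bibitem[HH]{HH} Q. Han and J.-X. Hong, \emph{Isometric Embedding of
Riemannian Manifolds in Euclidean Spaces}, Math. Surveys Monogr.
\textbf{130}, Amer. Math. Soc., 2006.

\bibitem[Ho]{Ho} E. Holmgren, \emph{Sur les surfaces \`a courbure constante
n\'egative}, C. R. Acad. Sci. Paris \textbf{134} (1902), 740--743.

\bibitem[KRSUY]{KRSUY} M. Kokubu, W. Rossman, K. Saji, M. Umehara and
K. Yamada, \emph{Singularities of flat fronts in hyperbolic space}, Pacific
J. Math. \textbf{221} (2005), 303--351.

\bibitem[Ma]{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}, Appl. Math. Sci. \textbf{53},
Springer, 1984.

\bibitem[MM]{MM} J. D. Moore and J.-M. Morvan, \emph{On isometric Lagrangian
immersions}, Illinois J. Math. \textbf{45} (2001), 833--849.

\bibitem[O]{O} OpenAI, \emph{A smooth metric with no local isometric
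immersion into three-space}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem[P]{P} \`E. G. Poznyak, \emph{Isometric immersions of two-dimensional
Riemannian metrics in Euclidean space}, Russian Math. Surveys \textbf{28}
(1973), no.~4, 47--77.

\bibitem[SUY]{SUY} K. Saji, M. Umehara and K. Yamada, \emph{The geometry of
fronts}, Ann. of Math. (2) \textbf{169} (2009), 491--529.

\bibitem[T]{T} M. E. Taylor, \emph{Partial Differential Equations III:
Nonlinear Equations}, 2nd ed., Appl. Math. Sci. \textbf{117}, Springer, 2011.
\end{thebibliography}
\end{document}
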